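\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\dd}{\mathtt d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

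\title{Spectral gaps and the invariance of the space of smooth vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi^\#(g,t)=\pi(g)U_t$ be a continuous unitary representation of $G\rtimes_\gamma\R$, where $G$ is a Lie group of possibly infinite dimension. Neeb, Salmasian and Zellner proved that the operators $U_f=\int f(t)U_t\,dt$, $f\in\cS(\R)$, preserve the smooth vectors of $\pi$ if the action of $\R$ on the Lie algebra is polynomially bounded. We prove the same conclusion with no growth assumption whenever the spectrum of $U$ is not all of $\R$, and hence for all positive energy representations. The result holds for every smooth action on a Banach--Lie group, and more generally for Fr\'echet--Lie groups and actions satisfying tame estimates. It also yields a spectral translation formula. Examples show that the condition on the spectrum cannot be dropped, and that without tameness the invariance can fail even if the generator of $U$ is bounded and positive.
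\end{abstract}

\section{Introduction}

If a unitary one-parameter group $(U_t)$ and a non-zero self-adjoint operator $X$ satisfy $U_tXU_{-t}=e^tX$, then the spectrum of $U$ is the whole real line. In this simplest case, a gap in the spectrum excludes exponential growth. We show here that, for a large class of infinite dimensional Lie groups, a gap forces polynomial growth on smooth vectors, even when the growth on the Lie algebra is exponential.

Let $G$ be a locally convex Lie group with complete Lie algebra $\g$ and smooth exponential function $x\mapsto e^x$ (see \cite{Ne06}). Let $\gamma\colon\R\to\Aut(G)$ define a smooth action. We write $\alpha_t$ for the induced automorphisms of $\g$ and $D$ for their generator. Consider a continuous unitary representation
\[ \pi^\#(g,t)=\pi(g)U_t,\qquad U_t=e^{itB}, \]
of $G\rtimes_\gamma\R$ on $\cH$. We denote the smooth vectors of $\pi$ by $\cH^\infty$, and those of $\pi^\#$ by $\cD\subseteq\cH^\infty$. For $f\in L^1(\R)$ we put $\hat f(s)=\int f(t)e^{ist}\,dt$ and $U_f=\int f(t)U_t\,dt=\hat f(B)$.

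Zellner's Invariance Theorem \cite[Thm.~2.3]{NSZ15} gives
\begin{equation}\label{eq:inv}
U_f\cH^\infty\subseteq\cH^\infty\quad\text{for all } f\in\cS(\R)
\end{equation}
if $\alpha$ is polynomially bounded. This allows spectral localization inside $\cH^\infty$, the intended application being to representations of positive energy. The case of elliptic elements of Banach--Lie algebras goes back to \cite{Ne13}, and the accompanying spectral theory was extended in \cite{Ni23}. Polynomial boundedness is also assumed in the treatment of smooth ground states in \cite[Sect.~3.2]{NR21}. A second source of \eqref{eq:inv} is \cite[Sect.~3]{NSZ17}. There $B$ is the generator belonging to an element of $\g$ in a whole neighborhood of which the generators have a common lower bound, and it is shown that $\cH^\infty$ is the space of smooth vectors of $B$.

Our main result (Theorem~\ref{thm:main}) is that \eqref{eq:inv} holds as soon as
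\[ \Spec(B)\neq\R, \]
provided that $(G,\gamma)$ is \emph{tame}. Tameness (Definition~\ref{def:tame}) involves $\alpha_t$ only for $|t|\le1$ and permits exponential growth. It holds for all smooth actions on Banach--Lie groups, and for the actions induced by flows on diffeomorphism groups and current groups of compact manifolds and on the Virasoro group. For tame pairs, the growth hypothesis of \cite{NSZ15} is therefore unnecessary for positive energy representations. The same is true in the spectral translation formula (Theorem~\ref{thm:trans}).

The spectral condition cannot be omitted even for $G=\R$ (Example~\ref{ex:axb}). One might hope that at least positive energy implies \eqref{eq:inv} for all Lie groups. Theorem~\ref{thm:counter} shows that this is false for a Fr\'echet--Lie group. Unlike \cite{NSZ15}, we assume the action to be smooth, and we do not decide whether continuity would suffice for Banach--Lie groups.

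The proof has a commutative model: an aperiodic measure preserving flow has spectrum $\R$ (see \cite{Go75}). A gap thus makes orbits periodic, so that an observable cannot keep reaching new maxima along an orbit. The operators $\dd\pi(x)$ almost commute where they are large, and we turn this into a quantitative argument by measuring $\dd\pi(\alpha_tx)$ approximately for many $t$ at once, using von Neumann's model of a measurement \cite[Ch.~VI]{vN32}. The resulting loss of derivatives is absorbed by smoothing operators, as in the Nash--Moser method \cite{Ha82}. Related links between spectrum and dynamics are the Borchers--Arveson Theorem \cite{Ar74}, Helton's theorem on differences of eigenvalues \cite{He77} and, for finite dimensional groups, Moore's work on the Mautner phenomenon \cite{Mo80}.

\section{The Growth Estimate}\label{sec:growth}

The aim of this section is Proposition~\ref{prop:growth}, which does not require tameness.

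Fix a real function $\chi\in C_c^\infty(0,1)$ with $\|\chi\|_2=1$ and put $b=(1+\|\chi'\|_2^2)^{1/2}$. If $\Spec(B)\ne\R$, then adding a constant to $B$ and rescaling time gives
\begin{equation}\label{eq:gap}
\Spec(B)\cap(-b,b)=\emptyset .
\end{equation}
We assume \eqref{eq:gap} throughout this section. We fix an integer $n\ge50$ and put $N=41n$. Constants $C$ in this section depend only on $n$.

For elements $x,z,z_\tau$ of $\g$, the capitals $X,Z,Z_\tau$ denote the self-adjoint generators, so that $\pi(e^{sx})=e^{isX}$. Spectral projections are written as $\1(X>\rho)$, and similarly for commuting families. The left logarithmic derivative of the exponential function at $y$ is $\kappa_y=\int_0^1\Ad(e^{-ay})\,da$ (\cite[Sect.~II.5]{Ne06}).

Fix $x\in\g$ and put $x_t=\alpha_tx$. Let $K_0$ be the closed absolutely convex hull of
$\{D^ix_t : 0\le i\le2,\ 0\le t\le2\}$,
and let $K_{i+1}$ be that of $K_i\cup[K_i,K_i]\cup\Ad(e^{K_0})K_i$. These sets are compact. Put $K=K(x)=K_{N+1}$ and, for $w\in\cD$,
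\[ \|w\|_k=\sup\{\|\dd\pi(z_1)\cdots\dd\pi(z_l)w\| : 0\le l\le k,\ z_i\in K\}. \]

The gap enters only through the following lemma.

\begin{lem}\label{lem:gap}
Let $0\le t_*\le1$ and $z_\tau=(x_{t_*}-x_{t_*+\tau})/\tau\in K_0$ for $0<\tau\le1$. Let $w\in\cD$ be a unit vector and let $R,\omega,\eps>0$ satisfy
\[ \|\dd\pi(z)w\|\le R\quad(z\in K_3),\qquad \|\1(|Z_\tau|\le\omega)w\|\le\eps\quad(0<\tau\le1). \]
Then, for $1/R\le a\le1$,
\[ \frac1{aR}\le C\Big(\|Bw\|\big(\eps+(a\omega)^{-2}\big)+a^2R\Big). \]
\end{lem}

\begin{proof}
The function $\varphi(\tau)=\int\big(b^2\chi(s+\tau)\chi(s)-\chi'(s+\tau)\chi'(s)\big)\,ds$ is smooth, even and supported in $[-1,1]$, and $\varphi(0)=1$. Since $BU_\chi=iU_{\chi'}$, condition \eqref{eq:gap} gives
\begin{equation}\label{eq:neg}
2\,\mathrm{Re}\int_0^1\varphi(\tau)\langle v,U_\tau v\rangle\,d\tau=b^2\|U_\chi v\|^2-\|BU_\chi v\|^2\le0\qquad(v\in\cH).
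\end{equation}
Write $x'=x_{t_*}$ and $x''=x_{t_*+\tau}$. For $v=\pi(e^{sx'})w$ we have
$\langle v,U_\tau v\rangle=\langle\pi(e^{-sx''}e^{sx'})w,U_\tau w\rangle$.
The derivative of $s\mapsto\pi(e^{-s(x'-x'')}e^{-sx''}e^{sx'})w$ has norm $\|\dd\pi(z)w\|$, where
\[ z=\Ad(e^{-sx'})\big(x'-\Ad(e^{sx''})x'\big)\in|s|K_3\qquad(|s|\le1). \]
Hence $\|\pi(e^{-sx''}e^{sx'})w-e^{is\tau Z_\tau}w\|\le s^2R$.

Choose a smooth probability density $\vartheta$ supported in $[-1,1]$ with $\hat\vartheta\ge0$, and put $\Theta_\tau=\hat\vartheta(a\tau Z_\tau)\ge0$. Averaging \eqref{eq:neg} against $a^{-1}\vartheta(s/a)\,ds$ yields
\[ \mathrm{Re}\int_0^1\langle\Theta_\tau w,\varphi(\tau)U_\tau w\rangle\,d\tau\le Ca^2R. \]
As $\|Bw\|\ge1$, we have $\|\varphi(\tau)U_\tau w-w\|\le C\tau\|Bw\|$. Therefore
\[ \int_0^1\langle\Theta_\tau w,w\rangle\,d\tau\le C\|Bw\|\int_0^1\tau\|\Theta_\tau w\|\,d\tau+Ca^2R. \]
From $\hat\vartheta(s)\ge1-|s|$ we get $\langle\Theta_\tau w,w\rangle\ge\max(0,1-a\tau R)$, so the left side is at least $1/(2aR)$. On the right, $\|\Theta_\tau w\|\le\eps+C(1+a\omega\tau)^{-3}$, so the integral is at most $\eps+C(a\omega)^{-2}$.
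\end{proof}

We next set up the measurement. For an integer $M\ge2$, put
\[ r=M^{40},\qquad \omega=M^{-1/2}r,\qquad \hbar=M^3/r,\qquad \lambda=(2M+1)\hbar\le1/M. \]
Let $I=\{0,\dots,2M\}$ and $t_j=j/M$. On $L^2(\R^I,\cH)$ we let $\pi^\#$ act on the values, and keep the notation $\pi$, $B$, $Z$ for this multiple of $\pi^\#$. The self-adjoint operators
$\xi_j=-i\hbar^{-1}\partial/\partial s_j$, $j\in I$,
commute with each other and with $\pi^\#$. Fix a real $\psi_0\in C_c^\infty(-1,1)$ with $\|\psi_0\|_2=1$ and put $\psi(s)=\prod_j\psi_0(s_j)$. Then $\|\partial^\mu\psi\|_2\le C$ for $|\mu|\le N$, uniformly in $M$. For $A\subseteq I$ define an isometry $J_A\colon\cH\to L^2(\R^I,\cH)$ by
\[ (J_Aw)(s)=\psi(s)\pi(e^{y_A(s)})w,\qquad y_A(s)=\hbar\sum_{j\in A}s_jx_{t_j}. \]
Since $\psi$ has compact support, $J_A$ maps $\cD$ to smooth vectors for $G\rtimes_\gamma\R$.

For a smooth map $\zeta\colon[-1,1]^I\to\g$ we write $\zeta=O(\eta)$ if all $\partial^\mu\zeta$ with $|\mu|\le N$ take values in $C\eta K$. Consider a map
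\begin{equation}\label{eq:y}
y(s)=\hbar\sum_jc_js_jx_{t_j},\qquad 0\le c_j\le1 .
\end{equation}
On the cube $[-1,1]^I$ it takes values in $\lambda K_0$. For $z\in K_0$ we have
\begin{equation}\label{eq:symb}
\Ad(e^{-y})z=z+O(\lambda),\qquad \kappa_yz=z+O(\lambda).
\end{equation}
Indeed, let $0\le a\le1$. Then $\Ad(e^{-ay})z-z\in\lambda K_2$. The relation
$\partial_j\Ad(e^{-ay})z=-a[\kappa_{ay}\partial_jy,\Ad(e^{-ay})z]$
shows by induction that $\partial^\mu\Ad(e^{-ay})z\in C\hbar^{|\mu|}K_{|\mu|+1}$, and \eqref{eq:symb} follows.

\begin{lem}\label{lem:tail}
Let $y$ be as in \eqref{eq:y}, $z\in\g$, and $\sigma\in\R^I$ with $\sum_j|\sigma_j|\le2M$. Let $P$ be the self-adjoint operator $\sigma\cdot\xi-Z$. Suppose that
\[ \zeta:=\kappa_y\Big(\sum_j\sigma_jc_jx_{t_j}\Big)-\Ad(e^{-y})z=O(\eta),\qquad 0<\eta\le1 . \]
Let $w\in\cD$, $0\le l\le k\le n+1$, and $h=\psi\,\pi(e^y)\dd\pi(\zeta_1)\cdots\dd\pi(\zeta_l)w$ with $\zeta_i=O(1)$. Then
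\[ \|\1(|P|\ge\rho)h\|\le C\big((\eta/\rho)^{k-l}+M^{-N}\big)\|w\|_k\qquad\text{for }\rho\ge\omega . \]
In particular,
\begin{equation}\label{eq:tail}
\|\1(|\xi_j|\ge r)h\|\le Cr^{l-k}\|w\|_k\qquad(j\in I).
\end{equation}
\end{lem}

\begin{proof}
By a term of type $(l,q)$ we mean a function
\[ h=(\partial^{\mu_0}\psi)\,\pi(e^y)\,\dd\pi(\partial^{\mu_1}\zeta_1)\cdots\dd\pi(\partial^{\mu_l}\zeta_l)w,
\qquad \zeta_i=O(1),\quad \textstyle\sum_i|\mu_i|=q . \]
For $l\le k$ and $q\le N$ its norm is at most $C\|w\|_k$. The product rule gives
\[ iPh=\eta h'+\hbar^{-1}\sum_j\sigma_j(h_{j,0}+\dots+h_{j,l}). \]
Here $h'$ has type $(l+1,q)$, its new factor being $\dd\pi(\zeta/\eta)$, and the other terms have type $(l,q+1)$. We apply the inequality
$\|\1(|P|\ge\rho)h\|\le\rho^{-1}\|\1(|P|\ge\rho)Ph\|$
repeatedly, and stop expanding a term as soon as $l=k$ or $q=N$. Each increase of $l$ contributes a factor $\eta/\rho\le1$. Each increase of $q$ contributes a total factor of at most $CM/(\hbar\omega)\le C/M$. This proves the first estimate. For \eqref{eq:tail}, take $P=\xi_j$ and $\eta=1$, and note that $M^{-N}\le r^{-n-1}$.
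\end{proof}

The next lemma says that additional measurements hardly disturb the given ones.

\begin{lem}\label{lem:cons}
Let $\emptyset\ne A\subseteq A'\subseteq I$, $\rho\ge r$ and $F=\1(\max_{j\in A}\xi_j>\rho)$. Then
\[ \big|\,\|FJ_{A'}w\|-\|FJ_Aw\|\,\big|\le CM^{-2}r^{-n}\|w\|_n\qquad(w\in\cD). \]
\end{lem}

\begin{proof}
Put $y'=y_{A'\setminus A}$. For $0\le a\le1$, let $y=y_A+ay'$ and $h_a=\psi\,\pi(e^{-ay'})\pi(e^y)w$. Multiplication by $\pi(e^{-ay'})$ is unitary, and it commutes with $F$ because $y'$ does not involve the variables $s_j$, $j\in A$. Hence $\|Fh_0\|=\|FJ_Aw\|$, $\|Fh_1\|=\|FJ_{A'}w\|$, and
\[ \|F\partial_ah_a\|=\big\|F\psi\,\pi(e^y)\dd\pi\big(\kappa_yy'-\Ad(e^{-y})y'\big)w\big\|. \]
By \eqref{eq:symb}, the argument of $\dd\pi$ is $O(\lambda^2)$. Summing \eqref{eq:tail} over $j\in A$ bounds this norm by
$CM\lambda^2r^{1-n}\|w\|_n\le CM^{-31}r^{-n}\|w\|_n$.
\end{proof}

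Now let $u\in\cD$ be a unit vector and $T\ge1$. Put
\begin{equation}\label{eq:beta}
\beta=\sup_{0\le t\le T}\|U_tu\|_n+\sup_{0\le t\le1}\|U_tu\|_{n+1}+\|B^Nu\|\ \ge1 .
\end{equation}
For $0\le j\le M$, let $F_j$ be the joint spectral projection of $\xi$ for the set
\[ S_j=\{\xi\in\R^I : \xi_j\ge r\ \text{ and }\ \xi_j-\xi_i\ge2\omega(t_i-t_j)\text{ for all }i>j\}. \]

\begin{lem}\label{lem:record}
There is $M_0\ge2$, depending only on $n$, such that
\[ \|F_jJ_IU_tu\|\le M^{-3}r^{-n}\beta\qquad\text{for } M\ge M_0,\quad 0\le j\le M,\quad 0\le t\le T. \]
\end{lem}

\begin{proof}
Write $J=J_I$ and $y=y_I$, and suppose that $\delta:=\|F_jJU_tu\|>M^{-3}r^{-n}\beta$. The unit vector $w=\delta^{-1}F_jJU_tu$ is smooth because $F_j$ commutes with $\pi^\#$. We shall apply Lemma~\ref{lem:gap} to $w$, in the representation on $L^2(\R^I,\cH)$, with $t_*=t_j$.

\textbf{Step 1.} For $z\in K_3$ we have $\Ad(e^{-y})z\in K$, so $\|Z^nJU_tu\|\le\beta$. H\"older's inequality gives
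\[ \|Zw\|\le\|Z^nw\|^{1/n}\le(\beta/\delta)^{1/n}\le Mr=:R. \]

\textbf{Step 2.} We show that $\|Bw\|\le CM^7$. We have
\[ iBF_jJU_tu=\Phi'(t)+F_j\psi\,\pi(e^y)\dd\pi(\kappa_yDy)U_tu,\qquad\text{where }\Phi(t)=F_jJU_tu . \]
Since $\kappa_yDy=O(\lambda)$ and $\xi_j\ge r$ on $S_j$, estimate \eqref{eq:tail} bounds the last term by $C\lambda r^{1-n}\beta\le CM^4r^{-n}\beta$. On $[0,T]$ we have $\|\Phi\|\le Cr^{-n}\beta$, again by \eqref{eq:tail}, and $\|\Phi^{(N)}\|\le\|B^Nu\|\le\beta$. On an interval of length $\ell$, the Landau--Kolmogorov inequality reads
\[ \|\Phi'\|_\infty\le C\big(\ell^{-1}\|\Phi\|_\infty+\ell^{N-1}\|\Phi^{(N)}\|_\infty\big). \]
With $\ell=M^{-4}$ it gives $\|\Phi'(t)\|\le CM^4r^{-n}\beta$. Dividing by $\delta$ proves the claim.

\textbf{Step 3.} We show that $\|\1(|Z_\tau|\le\omega)w\|\le CM^{-22}$ for $0<\tau\le1$. Write
$t_j+\tau=(1-c)t_i+ct_{i+1}$ with $j\le i<2M$ and $0<c\le1$, and define $\sigma\in\R^I$ by
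\[ \sigma\cdot\xi=\tau^{-1}\big(\xi_j-(1-c)\xi_i-c\,\xi_{i+1}\big). \]
If $i=j$, this equals $M(\xi_j-\xi_{j+1})$. If $i>j$, then $\tau\ge1/M$. In both cases $\sum_l|\sigma_l|\le2M$, and $\sigma\cdot\xi\ge2\omega$ on $S_j$. The error formula for linear interpolation, together with $c/M\le\tau$, shows that
\[ \sum_l\sigma_lx_{t_l}-z_\tau\in\frac{c(1-c)}{2M^2\tau}K_0\subseteq M^{-1}K_0 . \]
By \eqref{eq:symb}, Lemma~\ref{lem:tail} therefore applies to $P=\sigma\cdot\xi-Z_\tau$ with $\eta=1/M$. Since $\xi$ and $Z_\tau$ commute,
\[ \|\1(|Z_\tau|\le\omega)F_jJU_tu\|\le\|\1(|P|\ge\omega)JU_tu\|
\le C\big((M\omega)^{-n}+M^{-N}\big)\beta\le CM^{-n/2}r^{-n}\beta . \]
Now divide by $\delta$ and use $n\ge50$.

\textbf{Step 4.} Lemma~\ref{lem:gap} with $a=M^{10}/r$ gives
\[ M^{-11}\le C\big(M^7(M^{-22}+M^{-19})+M^{-19}\big)\le CM^{-12}, \]
which is false for large $M$.
\end{proof}

\begin{prop}\label{prop:growth}
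With $\beta$ as in \eqref{eq:beta} and $\theta=40n/(40n+1)<1$, we have
\[ \sup_{0\le t\le T}\|\dd\pi(x)^nU_tu\|\le CT^{80n}\beta^{\theta}. \]
\end{prop}

\begin{proof}
Let $M\ge M_0T^2$, $A_0=\{0,\dots,M\}$ and $A_1=\{M,\dots,2M\}$. Put
\[ Q(\rho,t)=\big\|\1\big(\max\nolimits_{A_0}\xi_j>\rho\big)J_{A_0}U_tu\big\|. \]
The relation $U_{-1}\pi(e^y)U_1=\pi(e^{\alpha_{-1}y})$ and a relabeling of the variables give
\begin{equation}\label{eq:cov}
Q(\rho,t-1)=\big\|\1\big(\max\nolimits_{A_1}\xi_j>\rho\big)J_{A_1}U_tu\big\|.
\end{equation}
Let $\rho\ge r$, and suppose that $\xi\in\R^I$ satisfies $\max_{A_0}\xi_j>\rho+4\omega$ and $\max_{A_1}\xi_j\le\rho$. Choose $j\in I$ maximizing $\xi_j+2\omega t_j$. This maximum exceeds $\rho+4\omega$, so $j<M$ and $\xi_j>\rho$. Maximality then gives $\xi\in S_j$. Consequently
\[ \1\big(\max\nolimits_{A_0}\xi_j>\rho+4\omega\big)\le\1\big(\max\nolimits_{A_1}\xi_j>\rho\big)+\sum_{j<M}F_j . \]
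We apply this to $J_IU_tu$. By Lemmas~\ref{lem:cons} and~\ref{lem:record} and by \eqref{eq:cov},
\[ Q(\rho+4\omega,t)\le Q(\rho,t-1)+CM^{-2}r^{-n}\beta\qquad(1\le t\le T). \]
For $0\le t\le1$, estimate \eqref{eq:tail} with $k=n+1$ gives $Q(r,t)\le CMr^{-n-1}\beta$. Since $\omega T\le r$ and $T\le M$, iteration yields
\[ Q(5r,t)\le CM^{-1}r^{-n}\beta\qquad(0\le t\le T). \]

We have $J_{\{0\}}w=e^{i\hbar s_0X}(\psi\otimes w)$. The spectral distribution of $\xi_0$ in this vector is the convolution of the distribution of $X$ in $w$ with that of $\xi_0$ in $\psi$. The latter is symmetric, so
\[ \|\1(X>5r)w\|^2\le2\|\1(\xi_0>5r)J_{\{0\}}w\|^2 . \]
Take $w=U_tu$, use Lemma~\ref{lem:cons} for $\{0\}\subseteq A_0$, and repeat the argument for $-x$. This gives
\[ \|\1(|X|>5M^{40})U_tu\|\le CM^{-40n-1}\beta\qquad(M\ge M_0T^2,\ 0\le t\le T). \]
Summing over $M,2M,4M,\dots$, we obtain $\|X^nU_tu\|\le C(M^{40n}+\beta/M)$. It remains to choose $M=\lceil M_0T^2\beta^{1/(40n+1)}\rceil$.
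\end{proof}

\section{The Invariance Theorem}

The quantity $\beta$ involves operators of the same order $n$ as the left side of Proposition~\ref{prop:growth}, but built from the larger set $K(x)$. The following condition allows us to exploit the exponent $\theta<1$ nevertheless.

\begin{dfn}\label{def:tame}
We call $(G,\gamma)$ \emph{tame} if $\g$ is a Fr\'echet space with defining seminorms $p_0\le p_1\le\cdots$ and there is $m\in\N$ with the following properties.
\begin{itemize}
\item[(T1)] There are linear maps $\Delta_j\colon\g\to\g$, $j\in\N_0$, with $z=\sum_j\Delta_jz$ for all $z\in\g$ and
\[ p_l(\Delta_jz)\le C_{k,l}\,e^{j(l-k+m)}p_k(z)\qquad(l\ge0,\ k\ge m). \]
\item[(T2)] There is a $0$-neighborhood $\Omega\subseteq\g$ such that, for $y,z\in\Omega$, $|t|\le1$ and all $k$,
\[ p_k([y,z])+p_k(\Ad(e^y)z)+p_k(\alpha_tz)+p_k(Dz)\le C_k\big(1+p_{k+m}(y)+p_{k+m}(z)\big). \]
\end{itemize}
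We call $G$ tame if this holds for the trivial action.
\end{dfn}

Both conditions persist when $m$ is enlarged. Estimates of the form (T2) pass to compositions of the maps involved, after shrinking $\Omega$ and enlarging $m$. In particular, tameness is unaffected by rescaling or reversing time.

\begin{rmk}\label{rem:tame}
(a) Every smooth action on a Banach--Lie group is tame. Take $p_k=\|\cdot\|$, $\Delta_0=\mathrm{id}$ and $\Delta_j=0$ for $j>0$.

(b) Tame Fr\'echet spaces in Hamilton's sense are tame direct summands of spaces of exponentially decreasing sequences \cite[Part~II]{Ha82}, and the coordinate projections give (T1). Condition (T2) is the usual tame estimate near $0$.

(c) Let $G$ be $\Diff(Y)$ or $C^\infty(Y,H)$, with $Y$ a closed manifold and $H$ a finite dimensional Lie group, and let $\gamma$ be induced by a smooth flow on $Y$. Take for $p_k$ the Sobolev norms. The curve $z(s)=\Ad(e^{sy})z$ solves the transport equation $z'=[y,z]$. The standard energy estimate
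\[ \tfrac{d}{ds}p_k(z)\le C_k\big(p_m(y)p_k(z)+p_{k+1}(y)p_m(z)\big)\qquad(k\ge m,\ m\text{ large}) \]
and Gronwall's lemma give the bound for $\Ad(e^y)z$ in (T2). The other bounds follow from the Leibniz and chain rules. A continuous scalar cocycle only adds a term $Cp_m(y)p_m(z)$, so the Virasoro group and the central extensions of loop groups are covered too.

(d) If $G$ is tame and $d\in\g$, then the action $\gamma_t(g)=e^{td}ge^{-td}$ is tame, because $\alpha_t=\Ad(e^{td/j})^j$ for every $j\in\N$.
\end{rmk}

\begin{thm}[Invariance Theorem]\label{thm:main}
Let $(G,\gamma)$ be tame, and let $\pi^\#(g,t)=\pi(g)e^{itB}$ be a continuous unitary representation of $G\rtimes_\gamma\R$ with $\Spec(B)\ne\R$.
\begin{itemize}
\item[\rm(a)] For $u\in\cD$ and $n\in\N$ there is a continuous seminorm $p$ on $\g$ such that
\[ \|\dd\pi(x_1)\cdots\dd\pi(x_n)U_tu\|\le(1+|t|)^{a_n}p(x_1)\cdots p(x_n)\qquad(t\in\R,\ x_i\in\g). \]
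The exponent $a_n$ depends only on $n$.
\item[\rm(b)] For every $f\in\cS(\R)$ we have $U_f\cH^\infty\subseteq\cD\subseteq\cH^\infty$. For $u\in\cD$ and $x_i\in\g_\C$,
\begin{equation}\label{eq:formula}
\dd\pi(x_1)\cdots\dd\pi(x_n)U_fu=\int_\R f(t)U_t\,\dd\pi(\alpha_{-t}x_1)\cdots\dd\pi(\alpha_{-t}x_n)u\,dt .
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
(a) We may assume \eqref{eq:gap} and $\|u\|=1$. By time reversal it suffices to consider $t\ge0$. We treat all orders up to $n$ together, so we may take $n\ge50$. Constants may now depend on $G$, $\gamma$, $u$, $n$ and on the indices of seminorms, but not on $T$. For $T\ge1$ and $\bz=(z_1,\dots,z_n)\in\g^n$, put $p_k(\bz)=\max_ip_k(z_i)$ and
\[ \nu(\bz)=\max_{0\le l\le n}\ \sup_{0\le t\le T}\|\dd\pi(z_1)\cdots\dd\pi(z_l)U_tu\| . \]
Then $\nu\ge1$, and $\nu(c\bz)\le c^n\nu(\bz)$ for $c\ge1$.

\textbf{Step 1.} In the enveloping algebra, the symmetrization of $z_1\cdots z_l$ is a linear combination of the powers $(\pm z_1\pm\dots\pm z_l)^l$. It differs from $z_1\cdots z_l$ by a combination of products of $l-1$ factors, one of which is a bracket. By induction, there is a finite set $\mathcal L$ of Lie polynomials, depending only on $n$, such that each $z_1\cdots z_l$ with $1\le l\le n$ is a universal linear combination of the powers $L(\bz)^i$ with $L\in\mathcal L$ and $i\le n$. Since $\|X^iw\|\le\|w\|+\|X^nw\|$, it follows that
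\begin{equation}\label{eq:pbw}
\nu(\bz)\le C\Big(1+\max_{L\in\mathcal L}\ \sup_{0\le t\le T}\|\dd\pi(L(\bz))^nU_tu\|\Big).
\end{equation}

\textbf{Step 2.} The set $K(L(\bz))$ arises from $\bz$ by a fixed number of applications of the maps in (T2), of linear combinations and of closed absolutely convex hulls. All intermediate sets shrink to $0$ as $\bz\to0$. After enlarging $m$, we therefore find $\eps\in(0,1)$ such that
\begin{equation}\label{eq:Ktame}
p_k(z')\le C_k\big(1+p_{k+m}(\bz)\big)\quad\text{for all $k$, if } p_m(\bz)\le\eps,\ L\in\mathcal L,\ z'\in K(L(\bz)).
\end{equation}
The maps $(t,z_1,\dots,z_l)\mapsto\dd\pi(z_1)\cdots\dd\pi(z_l)U_tu$ are continuous. Enlarging $m$ again, we may assume that they are bounded for $l\le n+1$, $0\le t\le1$ and $p_m(z_i)\le1$. The number $m$ is now fixed and independent of $T$. Define
\[ b_k=\sup\Big\{\frac{\nu(\bz)}{1+p_k(\bz)} : p_m(\bz)\le1\Big\}\in[1,\infty]. \]
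This sequence is non-increasing. For fixed $T$, the function $\nu$ is bounded on the unit ball of some $p_l$. By homogeneity, Lemma~\ref{lem:multi} applies with $\sigma=nl$, so $b_k<\infty$ for some $k$, which may depend on $T$.

\textbf{Step 3.} Let $b_k<\infty$ and $p_{2m}(\bz)\le\eps$. By \eqref{eq:Ktame}, $p_m\le C$ on $K(L(\bz))$, and the quantity \eqref{eq:beta} for $x=L(\bz)$ satisfies $\beta\le Cb_k(1+p_{k+m}(\bz))$. Proposition~\ref{prop:growth} and \eqref{eq:pbw} give
\[ \nu(\bz)\le CT^{80n}b_k^\theta\big(1+p_{k+m}(\bz)\big)^\theta . \]
If instead $p_l(\bz)\le e^{jl}$ for $1\le l\le k+2m$, we apply this to $\eps e^{-2mj}\bz$ and obtain
\[ \nu(\bz)\le CT^{80n}b_k^\theta\,e^{j(2mn+k\theta)}, \]
with $C$ independent of $j$. Choose $k_0$ with $(1-\theta)k_0>2mn+m+1$. Lemma~\ref{lem:multi} yields
\[ b_{k-1}\le C_kT^{80n}b_k^\theta\qquad(k\ge k_0). \]
Descending induction shows that $b_{k_0}<\infty$. Now $b_{k_0}\le b_{k_0-1}\le CT^{80n}b_{k_0}^\theta$, and hence $b_{k_0}\le CT^{80n(40n+1)}$. As $\nu\le2b_{k_0}$ on the unit ball of $p_{k_0}$, this proves (a).

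(b) Passing to the closure of $\cH^\infty$, we may assume that $\cH^\infty$ is dense. We use the following criterion from \cite[Sect.~1]{NSZ17}: a vector $v$ is then smooth if it lies in the domain of every product $X_1\cdots X_n$ of generators and all maps $(x_1,\dots,x_n)\mapsto X_1\cdots X_nv$ are continuous.

Let $u\in\cD$. By (a), the integrals $\int f(t)X_1\cdots X_nU_tu\,dt$ converge absolutely and define continuous multilinear maps on $\g^n$. The $X_i$ are closed, so induction on $n$ shows that these integrals equal $X_1\cdots X_nU_fu$. Thus $U_fu\in\cH^\infty$ and \eqref{eq:formula} holds.

For $v\in\cH^\infty$ and $\varphi\in C_c^\infty(\R)$, we have
\[ \pi^\#(g,t)U_\varphi v=\int\varphi(s-t)U_s\pi(\gamma_{-s}g)v\,ds . \]
All derivatives of the integrand with respect to $(g,t)$ are jointly continuous, so $U_\varphi v\in\cD$. The Dixmier--Malliavin Theorem \cite{DM78} states that each smooth vector of a continuous representation of $\R$ on a Fr\'echet space is a finite sum of vectors averaged against test functions. Applied to translations on $\cS(\R)$, it gives a finite decomposition $f=\sum_if_i*\varphi_i$ with $f_i\in\cS(\R)$ and $\varphi_i\in C_c^\infty(\R)$. Hence $U_fv=\sum_iU_{f_i}U_{\varphi_i}v\in\cH^\infty$. This conclusion holds for each $f_i$ as well, so $U_fv=\sum_iU_{\varphi_i}U_{f_i}v\in\cD$.
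\end{proof}

We have made no attempt to optimize the exponents $a_n$. For inner actions, Remark~\ref{rem:tame}(d) gives the following dichotomy.

\begin{cor}
Let $\pi$ be a continuous unitary representation of a tame Lie group, for instance of a Banach--Lie group. Let $d\in\g$ be arbitrary and write $\pi(e^{td})=e^{itB}$. Then $\Spec(B)=\R$, or $h(B)\cH^\infty\subseteq\cH^\infty$ for all $h\in\cS(\R)$.
\end{cor}

\begin{cor}\label{cor:dense}
In the setting of Theorem~\ref{thm:main}, suppose that $\cH^\infty$ is dense, and let $P_B$ be the spectral measure of $B$.
\begin{itemize}
\item[\rm(i)] For open $E\subseteq\R$, the vectors in $\cD$ whose spectral measure has compact support in $E$ are dense in $P_B(E)\cH$.
\item[\rm(ii)] If $\mu$ is isolated in $\Spec(B)$, then $\cD\cap\ker(B-\mu)$ is dense in $\ker(B-\mu)$.
\item[\rm(iii)] If $B$ is bounded from below, then $e^{-sB}\cH^\infty\subseteq\cD$ for all $s>0$.
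\end{itemize}
\end{cor}

\begin{proof}
For (i), use the vectors $h(B)v$ with $h\in C_c^\infty(E)$ and $v\in\cH^\infty$. Part (ii) is a special case. For (iii), note that $\mu\mapsto e^{-s\mu}$ agrees with a Schwartz function on $\Spec(B)$.
\end{proof}

\section{The Spectral Translation Formula}

We keep the assumptions of Theorem~\ref{thm:main}. The integrals $\int f(t)\alpha_tx\,dt$ with $f\in\cS(\R)$ may diverge in $\g_\C$, but by part (a) of the theorem their images under $\dd\pi$ converge on $\cD$. For $E\subseteq\R$, let $\g_\C^\pi(E)$ be the space of all $x\in\g_\C$ such that
\[ \int f(t)\,\dd\pi(\alpha_tx)u\,dt=0\qquad\text{for all } u\in\cD\text{ and all } \hat f\in C_c^\infty(\R\setminus\overline E). \]
If $\alpha$ is polynomially bounded, this space contains the Arveson spectral subspace $\g_\C(E;\cS)$ of \cite[App.~A.3]{NSZ15}. For $F\subseteq\R$, put $\cH^\infty(F)=\cH^\infty\cap P_B(\overline F)\cH$.

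\begin{thm}[Spectral translation formula]\label{thm:trans}
If $(G,\gamma)$ is tame and $\Spec(B)\ne\R$, then for all $E,F\subseteq\R$,
\[ \dd\pi(\g_\C^\pi(E))\,\cH^\infty(F)\subseteq\cH^\infty(E+F). \]
\end{thm}

\begin{proof}
We may assume that $\cH^\infty$ is dense. Let $x\in\g_\C^\pi(E)$ and $v\in\cH^\infty(F)$. By Corollary~\ref{cor:dense}(i), it suffices to prove $\langle\dd\pi(x)v,w\rangle=0$ for $w\in\cD$ with compact spectral support disjoint from $\overline{E+F}$. Since $w$ is smooth, this pairing is continuous in $v$ for the norm of $\cH$. We may thus replace $v$ by $u=h(B)v\in\cD$, where $h\in C_c^\infty(\R)$.

Choose $\hat f_1,\hat f_2\in C_c^\infty(\R)$ equal to $1$ on the spectral supports of $u$ and $w$, respectively, such that $S=\supp\hat f_2-\supp\hat f_1$ is disjoint from $\overline E$. Choose $\hat f\in C_c^\infty(\R\setminus\overline E)$ equal to $1$ on $S$. From $u=U_{f_1}u$, $w=U_{f_2}w$ and \eqref{eq:formula} we get
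\[ \langle\dd\pi(\alpha_tx)u,w\rangle=\iint f_1(s+t)\overline{f_2(s'+t)}\,\langle\dd\pi(x)U_su,U_{s'}w\rangle\,ds\,ds' . \]
As a function of $t$, the product $f_1(s+t)\overline{f_2(s'+t)}$ is a superposition of exponentials $e^{i\mu t}$ with $\mu\in S$. Integrating it against $f$ therefore gives its value at $t=0$. Theorem~\ref{thm:main}(a) justifies the use of Fubini's Theorem, and we conclude that
$\langle\dd\pi(x)u,w\rangle=\int f(t)\langle\dd\pi(\alpha_tx)u,w\rangle\,dt=0$.
\end{proof}

\section{The Role of the Hypotheses}\label{sec:ex}

\begin{exa}[Full spectrum]\label{ex:axb}
Let $G=\R$ and $\gamma_t(x)=e^tx$. On $L^2(\R)$ put $(\pi(x)v)(q)=\exp(ixe^q)v(q)$ and $(U_tv)(q)=v(q+t)$. The indicator function $v$ of $[0,1]$ is a smooth vector for $\pi$. For $f(t)=\exp(-(1+t^2)^{1/4})$ we have $(U_fv)(q)\ge f(q)$ when $q\ge1$. Thus $e^qU_fv\notin L^2(\R)$, and $U_fv$ is not smooth.
\end{exa}

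The remaining examples share some notation. On $\ell^2=\ell^2(\Z)$, with standard basis $(\delta_j)$, put
\[ W\delta_j=e^{-|j|}\delta_j,\qquad B_0\delta_j=\delta_{j-1}+2\delta_j+\delta_{j+1}, \]
and let $P_0$ be the projection onto $\C\delta_0$. Under the Fourier transform, $B_0$ becomes multiplication by $2+2\cos q$. The space $\cA=\{WaW : a\text{ bounded on }\ell^2\}$ with the norm $\|WaW\|_\cA=\|a\|$ is a Banach $*$-algebra. For $a,a'\in\cA$ and a bounded operator $c$,
\begin{equation}\label{eq:A}
\|aca'\|_\cA\le\|a\|_\cA\|c\|\|a'\|_\cA,\qquad \|a\delta_j\|\le e^{-|j|}\|a\|_\cA .
\end{equation}
Since $W^{-1}B_0W$ is bounded, conjugation by $e^{itB_0}$ is a norm continuous one-parameter group on $\cA$. The unitary operators in $\1+\cA$ form a Banach--Lie group $H$, whose Lie algebra $\fh$ consists of the skew-hermitian elements of $\cA$.

\begin{exa}[Positive energy with exponential growth]
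Conjugation by $e^{itB_0}$ defines a smooth action on $H$. It grows exponentially on $\fh$, because
\[ \|\alpha_t(iP_0)\|_\cA=\|W^{-1}e^{itB_0}\delta_0\|^2\ge\frac1{2\pi}\int_0^{2\pi}e^{4t\sinh(1)\sin q}\,dq . \]
The representation of $H\rtimes\R$ on the bosonic Fock space over $\ell^2$ has positive energy, is faithful on $H$, and has unbounded generators. Theorem~\ref{thm:main} applies to it, whereas \cite[Thm.~2.3]{NSZ15} does not.
\end{exa}

\begin{thm}\label{thm:counter}
There exist a Fr\'echet--Lie group $G$ with smooth exponential function, a smooth action $\gamma$, and a continuous unitary representation of $G\rtimes_\gamma\R$ with dense $\cH^\infty$ and $\Spec(B)=[0,4]$, such that $U_fv\notin\cH^\infty$ for some $v\in\cH^\infty$ and $f\in\cS(\R)$.
\end{thm}

\begin{proof}
Let $G$ be the group of Lemma~\ref{lem:group}. Its elements, and those of $\g$, are the sequences $y=(y_j)_{j\ge1}$ of subexponential growth in $C([0,1],\fh)$. The action $\gamma$ is conjugation by $e^{itB_0}$ in each component. On $\cH=\bigoplus_{j\ge1}\ell^2$ put
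\[ \pi(y)=\bigoplus_jg_{y_j}(1),\qquad B=\bigoplus_jB_0 . \]
This is a direct sum of representations that are smooth in the operator norm. It is therefore continuous, and $\cH^\infty$ is dense.

Let $v=(\delta_j/j)_{j\ge1}$. By \eqref{eq:A}, the linear map $(a_j)\mapsto(a_j\delta_j/j)$ from subexponential sequences in $\cA$ to $\cH$ is continuous. Lemma~\ref{lem:group} then shows that $y\mapsto\pi(y)v-v$ is smooth, so $v\in\cH^\infty$.

Take $0\ne\hat f\in C_c^\infty(1,2)$. The numbers $c_j=\langle\hat f(B_0)\delta_j,\delta_0\rangle$ are the Fourier coefficients of the even function $\hat f(2+2\cos q)$, which is not real analytic. Hence $|c_j|^{1/j}\to1$ along an infinite set $\Lambda\subseteq\N$ on which $c_j\ne0$. Let $y_j$ be the constant function $ij|c_j|^{-1}P_0$ for $j\in\Lambda$, and let $y_j=0$ otherwise. Then $y\in\g$. If $U_fv$ were smooth, the $j$-th component of $\dd\pi(y)U_fv\in\cH$ would have norm $1$ for every $j\in\Lambda$, which is impossible.
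\end{proof}

\appendix
\section{Appendix}

\subsection{Multilinear maps on tame spaces}

Let $\g$ satisfy (T1). Consider a family of continuous multilinear maps $\Phi\colon\g^q\to\cH$ of degrees $1\le q\le n$. For $\bz\in\g^n$ put $\nu(\bz)=\max\big(1,\sup_\Phi\|\Phi(z_1,\dots,z_q)\|\big)$.

\begin{lem}\label{lem:multi}
Let $\sigma\ge0$ and $l_0\in\N$. Suppose that $\nu(\bz)\le Ae^{j\sigma}$ whenever $j\in\N_0$ and $p_l(\bz)\le e^{jl}$ for $1\le l\le l_0$. Then, for each integer $k>\sigma+m$,
\[ \nu(\bz)\le CA\big(1+p_k(\bz)\big)\qquad\text{if } p_m(\bz)\le1, \]
where $C$ depends neither on $A$ nor on the family.
\end{lem}

\begin{proof}
Put $R=1+p_k(\bz)$, $\Sigma_j=\Delta_0+\dots+\Delta_j$ and $\Sigma_{-1}=0$. Using (T1) with the seminorms $p_m$ and $p_k$ on the right, we get for $1\le l\le l_0$
\[ p_l(\Sigma_jz_i)\le Ce^{jl},\qquad p_l(\Delta_jz_i)\le CRe^{j(m-k)}e^{jl}. \]
By continuity and multilinearity,
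\[ \Phi(z_1,\dots,z_q)=\sum_{j\ge0}\sum_{i=1}^q\Phi(\Sigma_jz_1,\dots,\Sigma_jz_{i-1},\Delta_jz_i,\Sigma_{j-1}z_{i+1},\dots,\Sigma_{j-1}z_q). \]
Each term has norm at most $CARe^{j(\sigma+m-k)}$, and these bounds are summable. Since $A\ge1$, the assertion follows.
\end{proof}

\subsection{A Fr\'echet--Lie group of sequences}

Let $\cA$, $H$ and $\fh$ be as in Section~\ref{sec:ex}, and put $V=C([0,1],\fh)$. For $y\in V$, let $g_y$ solve $g'=gy$ with $g(0)=\1$. The map $y\mapsto g_y$ identifies $V$ with the group of $C^1$-paths in $H$ starting at $\1$. The product, inverse and exponential function become
\begin{equation}\label{eq:ops}
y*z=g_z^*yg_z+z,\qquad y^{-1}=-g_yyg_y^*,\qquad \exp(y)=\int_0^1e^{-aY}ye^{aY}\,da,
\end{equation}
where $Y(s)=\int_0^sy$. For a Banach space $E$, let $\mathbf s(E)$ be the Fr\'echet space of \emph{subexponential} sequences in $E$, defined by the norms $p_k(y)=\sup_{j\ge1}e^{-j/k}\|y_j\|$, $k\in\N$.

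\begin{lem}\label{lem:group}
With the operations \eqref{eq:ops} in each component, $G=\mathbf s(V)$ is a Fr\'echet--Lie group with smooth exponential function. Conjugation by $e^{itB_0}$ defines a smooth action on $G$, and the map $G\to\mathbf s(\cA)$, $y\mapsto(g_{y_j}(1)-\1)_j$, is smooth.
\end{lem}

\begin{proof}
Call a smooth map between Banach spaces \emph{moderate} if the map and each of its derivatives grow at most polynomially in norm. Bounded multilinear maps are moderate, and so are compositions of moderate maps. A moderate map $E\to E'$ induces a smooth map $\mathbf s(E)\to\mathbf s(E')$. This follows from Taylor's formula applied to each derivative, since for scalar sequences $p_k(a^{(1)}\cdots a^{(l)})\le\prod_ip_{lk}(a^{(i)})$.

The map $V\to C([0,1],\cA)$, $y\mapsto g_y-\1$, is smooth, being given by an everywhere convergent series of iterated integrals. The differential equation yields
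\[ g_y(s)-\1=\int_0^sy(a)\,da+\int_0^s\!\!\int_0^ay(a')g_y(a')^*g_y(a)y(a)\,da'\,da . \]
As $g_y$ is unitary, \eqref{eq:A} gives $\|g_y(s)-\1\|_\cA\le\|y\|+\|y\|^2$. The derivative of $g_y(s)$ in the direction $z$ is $\big(\int_0^sg_yzg_y^*\big)g_y(s)$, so by induction the map is moderate. Taking $y$ constant, we see that the exponential map $\fh\to\1+\cA$ is moderate as well. Hence all maps in \eqref{eq:ops} are moderate. Finally, the action is smooth because it is linear and its generator is bounded for each $p_k$.
\end{proof}

\begin{thebibliography}{NSZ17}

\bibitem[Ar74]{Ar74} W.~Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem[DM78]{DM78} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. (2) \textbf{102} (1978), 305--330.

\bibitem[Go75]{Go75} S.~Goldstein, \emph{Spectrum of measurable flows}, Publ. S\'em. Math. Inform. Rennes (1975), fasc.~S4, 1--4.

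\bibitem[Ha82]{Ha82} R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.

\bibitem[He77]{He77} J.~W.~Helton, \emph{An operator algebra approach to partial differential equations; propagation of singularities and spectral theory}, Indiana Univ. Math. J. \textbf{26} (1977), 997--1018.

\bibitem[Mo80]{Mo80} C.~C.~Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. \textbf{86} (1980), 155--169.

\bibitem[Ne06]{Ne06} K.-H.~Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. \textbf{1} (2006), 291--468.

\bibitem[Ne13]{Ne13} K.-H.~Neeb, \emph{Holomorphic realization of unitary representations of Banach--Lie groups}, arXiv:1011.1210.

\bibitem[NR21]{NR21} K.-H.~Neeb and F.~G.~Russo, \emph{Ground state representations of topological groups}, arXiv:2108.00757.

\bibitem[NSZ15]{NSZ15} K.-H.~Neeb, H.~Salmasian and C.~Zellner, \emph{On an invariance property of the space of smooth vectors}, Kyoto J. Math. \textbf{55} (2015); arXiv:1401.3072.

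\bibitem[NSZ17]{NSZ17} K.-H.~Neeb, H.~Salmasian and C.~Zellner, \emph{Smoothing operators and $C^*$-algebras for infinite dimensional Lie groups}, Internat. J. Math. \textbf{28} (2017); arXiv:1505.02659.

\bibitem[Ni23]{Ni23} M.~Niestijl, \emph{Holomorphic induction beyond the norm-continuous setting, with applications to positive energy representations}, arXiv:2301.05129.

\bibitem[vN32]{vN32} J.~von Neumann, \emph{Mathematische Grundlagen der Quantenmechanik}, Springer, Berlin, 1932.

\end{thebibliography}
\end{document}
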